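\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Fix}{Fix}

\title[Unavoidable collisions in a forced Kepler problem]{Unavoidable collisions in a forced Kepler problem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $T>0$ we construct a $T$-periodic function $p$ of class $\mathcal C^\infty$ such that the forced Kepler problem
$$
\ddot x=-\frac{x}{|x|^3}+p(t),\qquad x\in\RR^2,
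$$
has no classical $T$-periodic solution: each of its infinitely many generalized $T$-periodic solutions reaches the origin. Hence collisions cannot be removed from the known existence theorems for arbitrary forcing terms. The proof combines regularization, averaging and a construction on several time scales.
\end{abstract}

\keywords{Kepler problem; periodic solutions; collisions; non-existence; regularization.}
\subjclass{34C25, 70F16, 70K70.}

\maketitle

\section{Introduction and statement of the main result}

This paper is concerned with the $T$-periodic solutions of
\begin{equation}\label{eq-main}
\ddot x=-\frac{x}{|x|^3}+p(t),\qquad x\in\RR^2,
\end{equation}
where $p$ is smooth and $T$-periodic. The equation describes a particle attracted by a fixed centre and immersed in a uniform field which varies in time. A solution is called \emph{classical} if it never reaches the origin. The basic question is whether \eqref{eq-main} has a classical $T$-periodic solution for every $p$.

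Positive answers are known under additional assumptions. They cover small forcing terms satisfying a nondegeneracy condition \cite{BO}, large ones with zero mean satisfying a topological condition \cite{AHOU}, and those which are parallel to a fixed line and have nonzero mean \cite{LS,Or}. Variational methods exclude collisions when $p$ is replaced by the gradient of a suitably symmetric potential \cite{AC,ST}, but these symmetries are not available for \eqref{eq-main}. The results which hold for all forcing terms use instead the following notion, due to Boscaggin, Ortega and Zhao \cite{BOZ}.

\begin{definition}\label{def-gen}
A \emph{generalized solution} of \eqref{eq-main} is a continuous function $x:\RR\to\RR^2$ whose zeros, called \emph{collisions}, are isolated, which solves the equation away from them, and for which $x/|x|$ and $\frac12|\dot x|^2-1/|x|$ extend continuously to $\RR$.
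\end{definition}

Generalized $T$-periodic solutions were obtained in \cite{BOZ} for small perturbations. Boscaggin, Dambrosio and Papini \cite{BDP} removed the smallness assumption by minimizing the action. Barutello, Ortega and Verzini \cite{BOV} then proved that \eqref{eq-main} always has infinitely many of them, and Zhao \cite{Zh} found infinitely many near the centre, for general potentials and in any dimension. For moving centres, Chen and Yu \cite{CY} have recently excluded collisions from minimizers with fixed ends, and from certain periodic ones in the presence of symmetries. To our knowledge, it has remained undecided whether at least one of the infinitely many solutions of \eqref{eq-main} must be classical. We show that the answer is negative.

\begin{theorem}\label{teo-main}
For every $T>0$ there exists an even, $T$-periodic function $p\in\mathcal C^\infty(\RR,\RR^2)$ such that every generalized $T$-periodic solution of \eqref{eq-main} has a collision. In particular, \eqref{eq-main} has no classical $T$-periodic solution.
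\end{theorem}

Thus the word ``generalized'' cannot be dropped from the planar theorems of \cite{BDP,BOV}, even if only one solution is required. For general Keplerian-type potentials, which can be shaped differently in different regions of the plane, obstructions to collision-free solutions have long been considered, cf.\ \cite{CST}. In \eqref{eq-main} there is no such freedom: one function of time has to drive infinitely many solutions into the origin, and each collision is a condition of codimension one. Our forcing term is large and has nonzero mean. We do not decide the cases of analytic or zero-mean forcing, and we make no claim about subharmonic solutions.

By scaling we may take $T=2$. The function $p$ contains a short and strong pulse at $t=\pm1$. This forces the periodic solutions of bounded energy to be near the origin at these instants, so that they come in pairs close to the solutions of the Dirichlet problem $x(\pm1)=0$. After collecting some tools in Section~\ref{sec2}, we build in Section~\ref{sec3} a Dirichlet problem whose solutions offer a collision to both members of each pair. The delicate point is to give the same direction at $t=\pm1$ to two solutions for which no interior collision is available. In Section~\ref{sec4} we add the pulse. Its profile makes all the periodic solutions of very negative energy even in time. They are then rectilinear, and collide, on an interval around $t=0$ where $p$ vanishes. Only finitely many conditions remain, and they are met by a degree argument.

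\section{Regularizing and rescaling}\label{sec2}

\subsection{Orbits, pulses and ends}

We identify $\RR^2$ with $\CC$ and write $a\cdot b=\re \bar ab$, $a\wedge b=\im\bar ab$, $v=\dot x$ and $V(x)=1/|x|$. The quantities
$$
h=\tfrac12|v|^2-V(x),\qquad c=x\wedge v,\qquad N=\frac{x}{|x|}+icv
$$
satisfy $|N|^2=1+2hc^2$ and
\begin{equation}\label{eq-var}
\dot h=p\cdot v,\qquad \dot c=x\wedge p,\qquad \dot N=i(x\wedge p)v+icp.
\end{equation}
The Levi-Civita substitution $x=z^2$, $dt=|z|^2ds$ leads to the regular system
\begin{equation}\label{eq-LC}
z''=\tfrac12\big(hz+|z|^2\bar z\,p(t)\big),\qquad h'=2p(t)\cdot(zz'),\qquad t'=|z|^2
\end{equation}
on the manifold $2|z'|^2-h|z|^2=1$, where $(z,z')$ is identified with $(-z,-z')$. Its trajectories correspond to the generalized solutions \cite[Section 4.1]{BOZ}, which from now on we simply call solutions. We have $v=2z'/\bar z$, $c=2z\wedge z'$ and $N=2z'^2-hz^2$. The vector field spans the kernel of $d\omega$, where
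$$
\omega=4z'\cdot dz-(h-p\cdot z^2)\,dt .
$$
Near a given collision, a nearby solution has a unique instant at which $z\cdot z'=0$. We call the value of $c$ at that instant the \emph{defect} of the collision. It depends smoothly on the solution and on $p$, and it vanishes exactly when the collision persists.

If $\chi$ is a cut-off function equal to $1$ on the unit disc, then
\begin{equation}\label{eq-energy}
\Big|\frac{d}{dt}\big(h-\chi(x)\,p\cdot x\big)\Big|\le C\|p\|_{\mathcal C^1}\Big(1+\sqrt{\max(h,0)}\Big).
\end{equation}
Hence solutions are global. Moreover, for forcing terms bounded in $\mathcal C^1$, if the energies of a sequence of solutions are bounded, or tend to $\pm\infty$, at one instant, the same holds on bounded intervals. The solutions for a given $p$ form a four-dimensional manifold, with charts given by sections transversal to \eqref{eq-LC}.

For $p=0$ we denote this manifold by $\OO$ and call its points \emph{orbits}. Near a non-circular orbit we use as coordinates the \emph{elements} $(\theta,c,h,\tau)$, where $\theta=\arg N$ is the \emph{direction} and $\tau$ is the time of a chosen pericentre passage. Orbits with $c=0$ are \emph{radial} and lie on the ray of direction $\theta$. The reversal $t\mapsto-t$ defines an involution $R$ of $\OO$, which changes the signs of $c$ and $\tau$.

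If $p$ has compact support, the \emph{scattering map} $\Phi_p:\OO\to\OO$ sends the orbit followed before the support to the one followed after it. It is a diffeomorphism and preserves the action $\oint\omega$ of closed curves of orbits. This action can be computed along any continuous choice of points on the orbits. At the pericentres it equals $\oint(c\,d\theta-h\,d\tau)$.

If $x$ is a solution for $p$, then $x_\lambda(t)=\lambda^{-2}x(\lambda^3t)$ is a solution for $p_\lambda(t)=\lambda^4p(\lambda^3t)$. We have $\int p_\lambda=\lambda\int p$, and the elements become
\begin{equation}\label{eq-scale}
(\theta,\ c/\lambda,\ \lambda^2h,\ \tau/\lambda^3).
\end{equation}

A \emph{pulse} is a smooth even forcing term with compact support. The \emph{ends} of a solution $x$ for a pulse are the orbits $x^\pm$ which coincide with $x(\pm t)$ for large $t$. We write $h^\pm=h(x^\pm)$ and $\Delta h=h^+-h^-$, and similarly for the other quantities. Thus the increments of $h$, $N$, $c$ across the pulse are $\Delta h$, $\Delta N$, $c^++c^-$. A solution is \emph{symmetric} if $x^+=x^-$, that is, if it is even. The symmetric solutions form two disjoint closed surfaces, given by $x(0)=0$ and by $\dot x(0)=0$.

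\begin{lemma}\label{lem-compact}
If $P$ is a pulse with $\int P\ne0$ and $\delta$ is small, the solutions with $|h^\pm|\le\delta$ form a compact set.
\end{lemma}

\begin{proof}
By \eqref{eq-energy} it suffices to bound $x(0)$. If $|x(0)|\to\infty$, the velocity changes across the pulse by $\int P+o(1)$, so that $\max h^\pm\ge|\int P|^2/8-o(1)$.
\end{proof}

At a fixed point of an involution, we call a tangent vector \emph{even} or \emph{odd} if it is an eigenvector of the differential with eigenvalue $1$ or $-1$.

\begin{lemma}\label{lem-sym}
Let the involutions $R_\nu\to R_0$ and the maps $D_\nu\to D$ converge in $\mathcal C^1$ near a fixed point $X_0$ of $R_0$, with $D_\nu\circ R_\nu=-D_\nu$. Suppose that $dD(X_0)$ is injective on odd vectors. If $X_\nu\to X_0$, then $|X_\nu-R_\nu X_\nu|\le C|D_\nu(X_\nu)|$ for large $\nu$.
\end{lemma}

\begin{proof}
In a chart, $w=X_\nu-R_\nu X_\nu$ satisfies $-w=dR_0\,w+o(|w|)$, so it is odd up to $o(|w|)$. Moreover $2D_\nu(X_\nu)=dD\,w+o(|w|)$.
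\end{proof}

\subsection{Weak pulses}\label{sub-weak}

Let $F$ be a pulse with $\int F=1$, let $\eps_\nu\to0^+$, and let $y_\nu$ be solutions for $\eps_\nu F$ whose energies $h^\pm$ are bounded and nonpositive. Along a subsequence, one of two cases occurs.

\smallskip
\noindent\textbf{Case A:} \emph{$y_\nu(0)$ is bounded.} Then $y_\nu$ converges to an orbit. Near this orbit, $\eps^{-1}(\Delta h,\Delta N,c^++c^-)$ converges in $\mathcal C^1$ to the integrals of the right-hand sides of \eqref{eq-var} along unperturbed orbits, with $p=F$.

A parabolic orbit is given by $x=\frac12e^{i\theta}(s-ic)^2$, $t=\tau+s^3/6+c^2s/2$. With $r=|x|$, the limits of $\Delta h/\eps$ and $\Delta\theta/\eps$ on it are
\begin{equation}\label{eq-first}
\int (e^{-i\theta}F)\cdot\frac{s-ic}{r}\,dt,\qquad
\int (e^{-i\theta}F)\cdot\Big(c+\frac{cs^2}{r}+is-i\frac{c^2s}{r}\Big)dt .
\end{equation}
Let $\varrho(t)=(9t^2/2)^{1/3}$ be the radial parabolic motion, and let $G=F*\varrho$. Both integrals vanish at $c=\tau=0$, and their differentials there are
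\begin{equation}\label{eq-lin}
-\mu_1\,d\tau-\mu_2\,dc,\qquad 3\cos\theta\,dc-\mu_2\,d\tau,
\end{equation}
where $\mu_1=e^{i\theta}\cdot G''(0)$ and $\mu_2=\int (e^{i\theta}\wedge F)\varrho^{-1}dt$. If $\mu_1\cos\theta>0$, then on the kernel of the first form the second one equals
\begin{equation}\label{eq-twist}
(3\cos\theta+\mu_2^2/\mu_1)\,dc,\qquad\text{with }3\cos\theta+\mu_2^2/\mu_1\neq0 .
\end{equation}

\smallskip
\noindent\textbf{Case B:} \emph{$|y_\nu(0)|\to\infty$.} By \eqref{eq-energy} the displacement during the pulse is bounded. We rescale so that $|y_\nu(0)|=1$. The pulse then concentrates at $t=0$, with integral $\kappa_\nu\ge\eps_\nu$. Since $h^\pm\le0$, the speeds before and after it are bounded. We may therefore assume that $\kappa_\nu\to\kappa\in[0,\infty)$ and that the position and velocity $(x,v)$ at $t=0$ converge. As functions of $(x,v)$, the ends converge in $\mathcal C^1$ to the orbits with initial data $(x,\kappa/2\pm v)$, and by \eqref{eq-var}
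\begin{equation}\label{eq-kick}
\kappa_\nu^{-1}(\Delta h,\ \Delta N,\ c^++c^-)\longrightarrow\big(\re v,\ \ i\,x\wedge v-i(\im x)v,\ \ -\im x\big)
\end{equation}
in $\mathcal C^1$, also when $\kappa=0$. The first two components form an injective linear function of $v$.

If $\kappa>0$ we rescale again, to have $\kappa=1$. Suppose that both limit ends are parabolic. Then $z'$ is constant before and after $t=0$, with $2z'^2=N$, and its jump is $\bar z(0)/2$. So the directions $\theta^\pm$ determine two limit solutions if they are different, and one if they are equal. These solutions depend smoothly on $\theta^\pm$. Since $dh^+$ and $dh^-$ are independent, $(h^\pm,\theta^\pm)$ are local coordinates near them. For $\theta^+=\theta^-=\theta$ the solution is
\begin{equation}\label{eq-brake}
x=8e^{-i\theta},\qquad v=0,\qquad c^\pm=4\sin\theta .
\end{equation}

\subsection{Small ellipses}

On elliptic orbits we put $L=(-2h)^{-1/2}$, so that the period is $2\pi L^3$. We use the coordinates $(\log L,u)$, where $u$ is the orbit rescaled to have $L=1$. The variable $u$ ranges in a compact three-manifold. It determines $\hat c=c/L$ and $S=(N,\hat c)$, and near radial orbits it has the coordinates $\theta$, $\hat c$ and $\varphi=\tau/L^3\pmod{2\pi}$. We fix a product distance $d$ which is invariant under $R$ and under scaling. All norms in the next lemma refer to these coordinates.

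\begin{lemma}\label{lem-av}
There is $\eta_0>0$ such that for every $\eta\in(0,\eta_0]$ and every $n$ there is an integer $\ell$ with the following property. Given $B$, let $\bar L$ be small enough and let $\Lambda=\bar L^{-\eta}$. Let $p=\eps(p_0+p_1)$ with $0<\eps\le1$. Assume that $p_0$ is supported in $[-1,1]$, that $p_1$ is supported in $|t|\le\Lambda\bar L^3$, and that, for some $A\le B$,
$$
|p_0|\le B,\quad |p_0^{(j+1)}|\le B(\Lambda\bar L^3)^{-j}\ \ (0\le j<\ell),\quad |p_1^{(j)}|\le A\bar L^{-3j}\ \ (0\le j\le2).
$$
Put $K=\int p$ and $\MM(x)=L^2\int p_1\cdot\dot x\,dt$. Then, on the set $\bar L/2\le L\le2\bar L$,
\begin{gather}
\|\Phi_p-\mathrm{id}\|_{\mathcal C^1}\le\bar L^{3/4},\qquad \|\MM\|_{\mathcal C^2}\le A\bar L^{39/10},\label{eq-av1}\\
\big\|S\circ\Phi_p-S-\tfrac32L\,(i\hat cK,\ N\wedge K)\big\|_{\mathcal C^1}\le\eps\bar L^2,\label{eq-av2}\\
\|\log L\circ\Phi_p-\log L-\eps\MM\|_{\mathcal C^1}\le\eps\,(A\bar L^{9/2}+\bar L^n).\label{eq-av3}
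\end{gather}
\end{lemma}

\begin{proof}
We use Kruskal's construction of adiabatic invariants \cite{Kr,BS}. Put $z=\sqrt2L\alpha$, $z'=\beta/\sqrt2$ and $ds=2L\,d\sigma$. Then $(\alpha,\beta)\in\mathbb S^3$, and \eqref{eq-LC} becomes the vector field
$$
Y=Y_0+4L^3|\alpha|^2\partial_t+L^4\,p(t)\cdot Y_1 .
$$
Here $Y_0=(\beta,-\alpha)$ generates a circle action on $\mathbb S^3$, and $Y_1$ is a pair of fields in the variables $(\alpha,\beta,\log L)$ whose coefficients depend only on $(\alpha,\beta)$.

Suppose first that $p_1=0$, and let $\pi_j=L^{4+3j}p^{(j)}(t)$. Call a function \emph{admissible} if it is a polynomial in the $\pi_j$, without constant term, with smooth coefficients on $\mathbb S^3$. Call a field admissible if its components along $\mathbb S^3$, $\partial_{\log L}$ and $L^3\partial_t$ are admissible. We have $\pi_0=O(\eps L^4)$ and $\pi_{j+1}=O(\eps L^7\Lambda^{-j})$. Hence monomials and Taylor remainders of sufficiently high order in $L$ are bounded, together with two derivatives, by $\eps$ times any prescribed power of $L$. We call such terms \emph{negligible}. Only finitely many derivatives of $p$ are involved, and this determines $\ell$.

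Replacing $t$ by $t+2L^3\alpha\cdot\beta$ gives $Y=Y_0+2L^3\partial_t+Z$ with $Z$ admissible, up to negligible terms. Averaging over the circle action, order by order in $L$, uses only changes of variables generated by admissible fields. After finitely many steps $Z$ commutes with $Y_0$. Let $4\pi J$ be the integral of $\omega$ over the circles of $Y_0$ in the new variables. Then $J/L-1$ is admissible up to negligible terms. The field $\bar Y=Y_0+2L^3\partial_t+Z$ permutes these circles, so
$$
4\pi\,\bar YJ=\oint\iota_{\bar Y}d\omega=\oint\iota_{\bar Y-Y}d\omega
$$
is negligible. Now take the new $t$ as independent variable and put $u=\exp(-tY_0/2J^3)(\alpha,\beta)$. Since $Z$ commutes with $Y_0$, we obtain in $\mathcal C^1$
$$
\frac{du}{dt}=J\,p(t)\cdot\bar Y_1(u)+O(\eps L^4),\qquad \frac{d\log J}{dt}\ \text{ negligible},
$$
where $\bar Y_1$ does not depend on $p$. Where $p$ vanishes, $(\log J,u)$ are our coordinates on $\OO$. The leading term of $dS/dt$ is the time average of \eqref{eq-var} with $p$ frozen. The averages of $x$ and of $(x\wedge p)v$ are $\frac32L^2N$ and $\frac12cp$. This proves the lemma for $p_1=0$, with $\Phi_p-\mathrm{id}=O(L)$.

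Finally we add $\eps p_1$, keeping the coordinates built from $\eps p_0$. The new force acts during $O(\Lambda)$ revolutions. In the time $\sigma$ it adds to the equations for $(\log J,u)$ a term of size $O(\eps AL^4\Lambda^{C})$ in $\mathcal C^2$, where $C$ denotes an absolute constant. In the same way $\|\MM\|_{\mathcal C^2}=O(AL^4\Lambda^{C})$. During these revolutions the rescaled solution stays within $O(L^4\Lambda^C)$, in $\mathcal C^1$, of the orbit $X$ whose coordinates are the values of $(\log J,u)$ at their beginning. Since $d\log L=L^2dh$, the additional increment of $\log J$ is $\eps\MM(X)+O(\eps AL^8\Lambda^C)$. The orbit $X$ differs from the incoming one by $O(L)$ in $\mathcal C^1$, which changes $\MM$ by $O(AL^5\Lambda^C)$. It remains to choose $\eta_0$ so that $\Lambda^C\le\bar L^{-1/20}$.
\end{proof}

We record a consequence. Let $x$ be a solution for a pulse supported in $0<|t|<1$, and put $X^\pm(t)=x^\pm(1-t)$. Let $\Phi$ be the scattering map of $t\mapsto p(1-t)$, $0\le t\le1$. The orbits $\Phi X^+$ and $\Phi X^-$ are exchanged by the reversal about $t=1$. They have therefore the same $L$ and $N$, and opposite $\hat c$. Suppose that $L=L(X^+)$ is small, and let $d=d(X^+,X^-)$. By \eqref{eq-energy} and Lemma~\ref{lem-av} with $p_1=0$, the number $d$ is bounded and
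\begin{equation}\label{eq-outer}
|\Delta\log L|\le CL^nd,\qquad |\Delta N|\le CL\,(|\Delta S|+Ld),\qquad |\hat c^++\hat c^-|\le CL .
\end{equation}
Here $C$ depends only on a bound for $|\int p|$, while the required smallness of $L$ depends on $n$ and on $\|p\|_{\mathcal C^\ell}$.

\section{Preparing the Dirichlet problem}\label{sec3}

For a pulse supported in $(-1,1)$, a \emph{Dirichlet solution} is a solution with $x(\pm1)=0$. Equivalently, both its ends belong to the surface $\EE\subset\OO$ of the orbits which collide at $t=1$. It is \emph{nondegenerate} if these four equations are independent. We have
\begin{equation}\label{eq-virial}
\frac{d^2}{dt^2}\frac{|x|^2}{2}=2h+\frac1{|x|}+p\cdot x .
\end{equation}
Together with \eqref{eq-energy}, this shows that a solution leaving the origin with large energy does not come back within time $2$. So the Dirichlet solutions with energy bounded below form a compact set, locally uniformly in $p$. The goal of this section is the following.

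\begin{proposition}\label{prop-dir}
There is a pulse $p_*$, supported in $|t|<1/5$ and vanishing on an open interval $I_0\subset(-1/8,1/8)$ containing $0$, all of whose Dirichlet solutions are nondegenerate. Apart from finitely many, they are symmetric and have a collision in $I_0$. Each of the exceptional ones, counted up to reversal, is of one of these types:
\begin{itemize}
\item[(S1)] symmetric, with one marked collision in $(-1,1)$;
\item[(S2)] symmetric, with $\theta^\pm=\pi$;
\item[(N1)] not symmetric, with $\Delta\theta\ne0$ and two marked collisions in $(-1,1)$;
\item[(N2)] not symmetric, with $\Delta\theta=0$, $\cos\theta^\pm\ne0$ and one marked collision in $(-1,1)$.
\end{itemize}
Moreover, consider the defects of all the marked collisions, the directions in {\rm(S2)} and the differences $\Delta\theta$ in {\rm(N2)}. These quantities have independent differentials under perturbations of $p_*$ by pulses supported in $1/8<|t|<1$.
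\end{proposition}

We build $p_*$ starting from its smallest time scale.

\subsection{The central pulse}

We need a profile which vanishes near $t=0$ but acts on parabolic orbits like a bell-shaped one.

\begin{lemma}\label{lem-profile}
There is a pulse $F$, vanishing near $0$ and with $\int F=1$, such that $G=F*\varrho$ satisfies
$$
G(0)\ne0,\quad 0<\arg G(0)<\pi/2,\quad (|G|^2)''(0)>0,\quad (|G|^2)'>0\ \text{ on }(0,\infty).
$$
\end{lemma}

\begin{proof}
Let $F_0\ge0$ be a real pulse with integral $1$, nonincreasing on $[0,\infty)$. Then $G_0=F_0*\varrho$ is positive, $G_0'>0$ on $(0,\infty)$, and $G_0''(0)=-\int F_0'\varrho'>0$. We look for $G_1=G_0e^{i\psi}$, with $\psi$ real, smooth, even and compactly supported, such that
\begin{equation}\label{eq-hole}
\int_0^\infty\big(G_1(\tau)-G_1(0)\big)\tau^{-8/3}\,d\tau=0 .
\end{equation}
For $\psi=0$ the integral is a positive number $I$. The function $y(\tau)=\int_\tau^\infty G_0(s)s^{-8/3}ds$ is a diffeomorphism of $(0,\infty)$. Let $w\ne0$ be smooth, supported in $(0,2)$ and odd about $1$. For $\psi=w(y/a)$ the integral equals $I-a\int(1-\cos w)$, which vanishes for some $a>0$. Since $\psi$ is not constant, its variations away from $0$ move the integral in every direction of $\CC$. By the implicit function theorem we can keep \eqref{eq-hole} and make $\psi(0)$ small and positive.

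Up to a constant factor, $\varrho$ is a fundamental solution of $(-d^2/dt^2)^{5/6}$. Hence a suitable constant multiple $F_1$ of
$$
\int_0^\infty\big(G_1(t+\tau)+G_1(t-\tau)-2G_1(t)\big)\tau^{-8/3}\,d\tau
$$
satisfies $F_1*\varrho=G_1$. Since $G_1-G_0$ is a test function, $F_1$ is smooth and even, $\int F_1=1$, and $F_1,F_1'=O(|t|^{-8/3})$. By \eqref{eq-hole}, $F_1=O(t^2)$ at $0$.

Cutting $F_1$ off near $0$ and near infinity, and normalizing, we get a pulse $F$ for which $(1+t^2)(|F-F_1|+|F'-F_1'|)$ is uniformly as small as we wish. Then $G-G_1$ is small in $\mathcal C^2_{\rm loc}$, and its derivative of order $j=0,1$ is bounded by a small multiple of $(1+|\tau|)^{2/3-j}$. Since $(|G_1|^2)'\ge\min(\tau,\tau^{1/3})/C$, the required properties pass from $G_1$ to $G$.
\end{proof}

\begin{lemma}\label{lem-four}
For the pulse $\eps F$, with $\eps>0$ small, the system $h^\pm=c^\pm=0$ has exactly four solutions $y_1,\dots,y_4$. They are nondegenerate and symmetric. Their directions $\theta_j$ are distinct, and $\cos(\theta_j-\theta_1)\ne0$. The solution $y_2$ collides after the pulse, while $y_3$ and $y_4$ collide at $t=0$. In the local coordinates $(h^\pm,c^\pm)$,
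$$
\partial_{c^+}\Delta\theta\ne0\ \text{ at every }y_j,\qquad(\partial_{c^+}+\partial_{c^-})\theta^+\ne0\ \text{ at }y_1 .
$$
\end{lemma}

\begin{proof}
We let $\eps\to0$ and use Section~\ref{sub-weak}. In Case A the limit is an orbit $e^{i\theta}\varrho(t-\tau)$ with
$$
e^{i\theta}\cdot G'(\tau)=0,\qquad e^{i\theta}\wedge G(\tau)=0 .
$$
By Lemma~\ref{lem-profile} the only solutions are $\tau=0$, $e^{i\theta}=\pm G(0)/|G(0)|$, and they are nondegenerate. They give $y_3$ and $y_4$.

In Case B we have \eqref{eq-kick} and $c^+-c^-\to2x\wedge v$. So in the limit $x$ is real and $v=0$. Then $h^\pm=0$ forces $\kappa>0$, and with $\kappa=1$ we find the nondegenerate solutions $x=\pm8$. They give $y_1$ and $y_2$, with limit directions $0$ and $\pi$. After the pulse, $y_2$ is radial and moves towards the origin. All four solutions are symmetric by local uniqueness.

The last inequality follows from \eqref{eq-brake}. For the other one, note that $\Delta\theta=0$ when $h^\pm=0$ and $c^+=c^-$, so it suffices to differentiate along $c^+=-c^-$. In Case B we then have $\Delta N\to ic^+$ by \eqref{eq-kick}. In Case A we have $\mu_1\cos\theta>0$, and \eqref{eq-twist} applies.
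\end{proof}

We fix such an $\eps$ and call $P=\eps F$ the \emph{central pulse}. Given two smooth functions $\Gamma_0,\Gamma_1$ on the circle, with zero mean, consider for $m,n\in\{0,1\}$ the system
\begin{equation}\label{eq-match}
h^\pm=0,\qquad c^-=\Gamma_m(\theta^-),\qquad c^+=\Gamma_n(\theta^+).
\end{equation}
If the $\Gamma_n$ are small in $\mathcal C^1$, Lemmas~\ref{lem-compact} and \ref{lem-four} give exactly four solutions $y_j^{mn}$, close to $y_j$ and nondegenerate. Put
\begin{equation}\label{eq-a}
a_1=\theta^+(y_1^{00})-\theta_1,\qquad a_2=c^+(y_2^{00}),\qquad a_{2+j}=\Delta\theta(y_j^{01})\quad(1\le j\le4).
\end{equation}
Since the $\theta_j$ are distinct, the six values $\Gamma_0(\theta_1)$, $\Gamma_0(\theta_2)$, $\Gamma_1(\theta_1),\dots,\Gamma_1(\theta_4)$ can be varied independently, keeping $\Gamma_0(\theta_3)=\Gamma_0(\theta_4)=0$. By Lemma~\ref{lem-four}, the Jacobian of $a=(a_1,\dots,a_6)$ with respect to them is triangular and invertible. We thus obtain functions $\Gamma_0,\Gamma_1$ depending continuously on $a\in Q=[-\rho,\rho]^6$ for which \eqref{eq-a} holds. We fix $\rho$ so small that the directions of $y_j^{01}$ stay at distance more than $3\rho$ from $\theta_1\pm\pi/2$, and that the solutions stay in the charts of Lemma~\ref{lem-four}.

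\subsection{Turning the ends}

By a \emph{datum} we mean a pulse $P$ with $\int P\ne0$, together with smooth zero-mean functions $\Gamma_0,\Gamma_1$ depending continuously on $a\in Q$, such that each system \eqref{eq-match} has exactly four solutions, all nondegenerate. We have just constructed one. We now rotate the ends of its solutions while leaving the direction of $\int P$ almost unchanged.

\begin{lemma}\label{lem-lens}
To every small $g\in\mathcal C_c^\infty((1,2),\CC)$ there corresponds a diffeomorphism $M_g$ of the circle with the following property. For every datum and for large $\lambda$, the pulse $P_\lambda(t)+g(|t|)$ is part of a new datum. As $\lambda\to\infty$, uniformly in $a$, the new solutions converge on the scale of $P$ to the old ones, and their directions converge to the images under $M_g$ of the old directions.

Finite compositions of the maps $M_g$ approximate any rotation uniformly.
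\end{lemma}

\begin{proof}
The map $\Phi_g$ is close to the identity on compact sets. By \eqref{eq-energy}, $h\circ\Phi_g$ can vanish only where $h$ is small. So for $|c|,|\tau|\le1$ its zero set is a graph $h=\eta(\theta,c,\tau)$. Let $T_\tau(\theta,c)$ be the first two elements of $\Phi_g(\theta,c,\eta,\tau)$, and let $M_g(\theta)$ be the first component of $T_0(\theta,0)$.

For large $\lambda$, the map $T_0$ sends the graph of $\Gamma_n/\lambda$ to the graph of a function $\tilde\Gamma_n$. The corresponding curves of orbits lie in $\{\tau=0\}$ and in $\{h=0\}$ and have the same action. Hence $\tilde\Gamma_n$ has zero mean.

Every solution for the new pulse comes from a solution $y$ for $P$, and its ends are $\Phi_g(y_\lambda^\pm)$. If they are parabolic, then $h(y^\pm)=O(\lambda^{-2})$, so $y$ lies in a compact set by Lemma~\ref{lem-compact}. For small $\tau$, the map $T_\tau^{-1}T_0$ sends the graph of $\Gamma_n/\lambda$ to that of $\Gamma_n/\lambda+\tau b_n(\theta,\tau)$, with $b_n$ bounded in $\mathcal C^1$. By \eqref{eq-scale}, the new conditions on an end of $y$ are therefore
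$$
h=\lambda^{-2}\eta(\theta,c/\lambda,\tau/\lambda^3),\qquad c=\Gamma_n(\theta)+\lambda^{-2}\tau\,b_n(\theta,\tau/\lambda^3).
$$
They converge in $\mathcal C^1$ to \eqref{eq-match}, and the first assertion follows.

By \eqref{eq-first}, $M_{\delta g}(\theta)=\theta+\delta\,e^{i\theta}\wedge\int(6t)^{1/3}g\,dt+O(\delta^2)$. Iterates of these maps approximate the flows of all the fields $\sin(\theta_0-\theta)\partial_\theta$. These flows generate the M\"obius group of the circle, which contains the rotations.
\end{proof}

We choose a composition of maps $M_g$ within $\rho/20$ of the rotation by $\pi-\theta_1$. We apply the lemma once for each factor, with $\lambda$ large at each step. From now on $(P,\Gamma_0,\Gamma_1)$ denotes the resulting datum. We may assume that $K=\int P$ satisfies $|\arg K|<\rho/20$.

\subsection{Bringing the ends back to the origin}

For $n=0,1$, let $r_n$ be the radial motion of period $1/(n+1)$ which collides at $t=0$. Near the circle of orbits $e^{i\theta}r_n$, the surface $\EE$ is given by $c=0$ and $2\pi(n+1)L^3=1-\tau$. So, for small $g$ supported in $(1/10,1/8)$, the surface $\Phi_g^{-1}(\EE)$ is near that circle a graph
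\begin{equation}\label{eq-graph}
c=\gamma_n(\theta,\tau;g),\qquad h=\eta_n(\theta,\tau;g).
\end{equation}
Closed curves in $\EE$ have zero action, so $\gamma_n(\cdot,0;g)$ has zero mean. The next lemma says that its shape is otherwise essentially arbitrary.

\begin{lemma}\label{lem-corr}
Let $Q_0,Q_1$ be real trigonometric polynomials of degree at most $k$ and zero mean, depending continuously on $a\in Q$. There are smooth functions $g_{\lambda,a}$, supported in $(1/10,1/8)$ and continuous in $a$, such that, as $\lambda\to\infty$ and uniformly in $a$,
$$
g_{\lambda,a}\to0\ \text{ in }\mathcal C^\infty,\qquad\lambda\gamma_n(\cdot,0;g_{\lambda,a})\to Q_n\ \text{ in }\mathcal C^1\quad(n=0,1).
$$
\end{lemma}

\begin{proof}
Choose $t_0,t_1\in(1/10,1/8)$ at which $r_0/r_1$ takes different values, a nonzero bump function $\chi\ge0$ supported in $(0,1)$, and a small $\delta>0$. For $\zeta\in\CC^{2(k+1)}$ take $g=\ddot q$, where
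$$
q(t)=\sum_{j=0}^1\sum_{l=0}^k\zeta_{jl}\,\chi\Big(\frac{t-t_j}{\delta}-l\Big),
$$
and write $\gamma_n(\theta;\zeta)$ for $\gamma_n(\theta,0;g)$. Rotational invariance gives $\gamma_n(\theta;\zeta)=\gamma_n(0;e^{-i\theta}\zeta)$. So the Taylor term of degree $m$ in $\zeta$ is a trigonometric polynomial of degree at most $m$. Consequently the coefficient of $e^{-im\theta}$ is
$$
\gamma_{nm}(\zeta)=H_{nm}(\zeta)+O(|\zeta|^{m+1}),
$$
with $H_{nm}$ homogeneous of degree $m$, and the harmonics of order larger than $k$ add up to $O(|\zeta|^{k+1})$ in $\mathcal C^1$.

We claim that $H=(H_{nm})_{n=0,1;\,1\le m\le k}$ has a zero at which it is a submersion. The function $y=x-q$ solves $\ddot y=\nabla V(y+q)$, and $q$ vanishes outside a set of length $O(\delta)$. Computing the increment of $y\wedge\dot y$, we find that, as $\delta\to0$,
$$
\delta^{-1}\gamma_n(\theta;\zeta)\longrightarrow-\partial_\theta\sum_{j,l}\int V\big(r_n(t_j)e^{i\theta}+\zeta_{jl}\chi(s)\big)\,ds
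$$
with all derivatives, for $\zeta$ near $0$. Expanding $V(x+q)=|x|^{-1}(1+q/x)^{-1/2}(1+\bar q/\bar x)^{-1/2}$ gives
$$
\delta^{-1}H_{nm}\longrightarrow b_m\sum_jr_n(t_j)^{-m-1}\sum_l\zeta_{jl}^m,\qquad b_m\ne0 .
$$
The limit vanishes at $\zeta_{jl}=e^{2\pi il/(k+1)}$. It is a submersion there, by the Vandermonde determinant and the invertibility of the matrices $(r_n(t_j)^{-m-1})_{n,j}$. So the claim holds for some small $\delta$, which we fix.

Put $s=\lambda^{-1/(k+1/2)}$. Since $s^{-m}\gamma_{nm}(s\zeta)\to H_{nm}(\zeta)$ in $\mathcal C^1$, the implicit function theorem solves
$$
s^{-m}\gamma_{nm}(s\zeta)=s^{k+1/2-m}Q_{nm}\qquad(n=0,1;\ 1\le m\le k)
$$
near that zero, continuously in the Fourier coefficients $Q_{nm}$ of $Q_n$. For the parameter $s\zeta$ we get $\lambda\gamma_n=Q_n+O(s^{1/2})$ in $\mathcal C^1$.
\end{proof}

We take for $Q_n$ a Fej\'er mean of $\Gamma_n$ and put
$$
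p^a(t)=P_\lambda(t)+g_{\lambda,a}(|t|).
$$
A Dirichlet solution will be called \emph{principal} if neither of its ends is an ellipse of period less than $3/8$.

\begin{lemma}\label{lem-principal}
If $k$ and then $\lambda$ are large, every $p^a$ has exactly seventeen principal solutions, all nondegenerate. Sixteen of them, still denoted by $y_j^{mn}$, are as close as we wish to the solutions of \eqref{eq-match}, both on the scale of $P$ and in their directions. Their ends have periods close to $1/(m+1)$ and $1/(n+1)$. The last one, $y_0$, is symmetric and has hyperbolic ends, with direction as close as we wish to $\arg(-K)$.
\end{lemma}

\begin{proof}
Consider principal solutions along a sequence $\lambda\to\infty$. Suppose first that the energies of their ends are bounded. By \eqref{eq-energy} and Lemma~\ref{lem-compact} they come from solutions $y$ for $P$ in a compact set. By \eqref{eq-scale}, their ends converge along a subsequence to orbits which collide both at $t=0$ and at $t=1$. The limit periods are at least $3/8$, so they equal $1$ or $1/2$. By \eqref{eq-graph}, the Dirichlet condition on an end of $y$ reads
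$$
h=O(\lambda^{-2}),\qquad c=\lambda\gamma_n(\theta,\tau/\lambda^3;g_{\lambda,a})=Q_n(\theta)+o(1)
$$
in $\mathcal C^1$. This is a small perturbation of \eqref{eq-match}, and it gives the sixteen solutions.

Now describe an end in $\EE$ by $w=\sqrt{2h}\,e^{i\theta}$, and follow it back to $t=0$. If $|w|\to\infty$, then
$$
x(0)=w+o(|w|),\qquad\dot x(0)=-w-\lambda K/2+o(|w|),
$$
and the derivatives of the remainders with respect to $w$ tend to zero. Indeed, the radial motion satisfies these estimates on $[1/8,1/5]$ with $x(t)\sim(1-t)w$, and for $t\le1/8$ the attraction is $O(|w|^{-2})$. If the energy of one end diverges, so does $|x(0)|$, and hence so does the energy of the other end. The two halves match when their positions are equal and their velocities are opposite. This forces $w^\pm/\lambda\to-K/2$, and near this point the matching equations have exactly one solution, which is nondegenerate.
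\end{proof}

The solutions $y_j^{nn}$ are symmetric by uniqueness, and $y_j^{10}$ is the reversal of $y_j^{01}$. In particular $y_3^{00}$ and $y_4^{00}$ still collide at $t=0$. For the Dirichlet solutions of $p^a$ put
$$
\hat a_1=\theta^+(y_1^{00})-\theta^+(y_0),\qquad\hat a_{2+j}=\Delta\theta(y_j^{01}).
$$
Let $\hat a_2$ be the angular momentum of $y_2^{00}$ just after the central pulse, measured on the scale of that pulse. It is the defect of the collision of $y_2$. By \eqref{eq-a} and our choice of the rotation, the parameters can be taken so large that
\begin{equation}\label{eq-ahat}
|\hat a_j-a_j|<\rho/2\qquad\text{for all }a\in Q,\ 1\le j\le6 .
\end{equation}

\subsection{General position}

It remains to deal with the other Dirichlet solutions. Although the force is the same for all of them, a small preliminary perturbation allows us to move them independently. The next lemma is in the spirit of the universal nonsingular controls of \cite{So}. Here we temporarily admit forcing terms of class $\mathcal C^\ell$, with $\ell\ge3$ as large as required by Lemma~\ref{lem-av} for $\eta=\eta_0$ and $n=4$.

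\begin{lemma}\label{lem-indep}
Let $J$ be an open interval. There are arbitrarily small $g\in\mathcal C_c^\ell(J,\CC)$ with the following property. For all distinct $X_1,\dots,X_m\in\OO$ and every nonzero tangent vector $\xi$ at $X_1$, the map
$$
b\mapsto\big(d\Phi_{g+b}^{-1}\xi,\ \Phi_{g+b}^{-1}X_2,\dots,\Phi_{g+b}^{-1}X_m\big)\in T\OO\times\OO^{m-1},\qquad b\in\mathcal C_c^\infty(J,\CC),
$$
is a submersion at $b=0$.
\end{lemma}

\begin{proof}
Choose a relatively compact set $\mathcal T\subset J$ of isolated points with infinitely many accumulation points. Choose $\gamma_1,\gamma_2>\ell+2$ such that $1,\gamma_1,\gamma_2$ are rationally independent. Let $g=\ddot q$, where $q$ is a sum of small functions with disjoint supports, and near each $t_*\in\mathcal T$ it is a positive multiple of $(t-t_*)_+^{\gamma_1}+i(t-t_*)_+^{\gamma_2}$.

Let $x_j$ be the solutions defined by the $X_j$, and regard $\xi$ as a solution of the variational equation along $x_1$. Take an interval $I\subset J$, free of collisions, around an accumulation point $t_\infty$ of $\mathcal T$. If the variations supported in $I$ do not give a submersion, the adjoint system
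\begin{gather*}
\ddot\zeta=D^2V(x_1)\zeta,\qquad\ddot\eta_1=D^2V(x_1)\eta_1+D^3V(x_1)[\xi,\zeta],\\
\ddot\eta_j=D^2V(x_j)\eta_j\qquad(j\ge2)
\end{gather*}
has a nonzero solution with $\sum\eta_j\equiv0$ on $I$. For $t_*\in\mathcal T$ close to $t_\infty$, the points $x_j(t_*)$ are distinct and $\xi(t_*)\ne0$, by uniqueness for the Cauchy problem at $t_\infty$.

The functions $x_j-q$, $\xi$, $\zeta$, $\eta_j$ solve a system which is analytic in the unknowns and in $q$. Picard iteration gives them asymptotic expansions, as $t\to t_*^+$, in the powers $(t-t_*)^{l+m_1\gamma_1+m_2\gamma_2}$, and all the nonconstant terms have $l\ge1$. These exponents are distinct. The terms with $l=0$ in $\sum\ddot\eta_j=0$ therefore show that
$$
\sum_jD^2V(x_j(t_*)+y)\,\eta_j(t_*)+D^3V(x_1(t_*)+y)[\xi(t_*),\zeta(t_*)]
$$
has zero Taylor series at $y=0$. By analyticity it vanishes wherever it is defined. Its singularity of order four at $y=-x_1(t_*)$ gives $\zeta(t_*)=0$, since $\partial_\xi\partial_\zeta V\not\equiv0$ for nonzero vectors $\xi,\zeta$. The singularities of order three then give $\eta_j(t_*)=0$ for all $j$. These zeros accumulate at $t_\infty$, so the adjoint solution is zero, a contradiction.
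\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-dir}]
\emph{Step 1: the principal solutions.} Take disjoint intervals $J_1,J_2,J_3\subset(1/8,1/5)$. Add to $p^a$ the even extensions of three functions given by Lemma~\ref{lem-indep}, one for each interval. We take them so small that Lemma~\ref{lem-principal} and \eqref{eq-ahat} remain valid. By Brouwer's theorem, $\hat a=0$ for some $a\in Q$. We fix this forcing term. It has nonzero integral and vanishes on an interval $I_0$ around $0$.

For $w\in\EE$, let $\Psi(w)\in\OO$ be the orbit followed on $I_0$ by the solution with $x^+=w$. The Dirichlet solutions correspond to the pairs with $\Psi(w^+)=R\Psi(w^-)$. A symmetric one is degenerate exactly when $d\Psi\,\xi$ is even or odd for some nonzero $\xi$ tangent to $\EE$.

\smallskip
\emph{Step 2: small ellipses.} There is $L_1>0$ such that every Dirichlet solution with $L^+\le L_1$ is symmetric, nondegenerate, and has a collision in $I_0$. The same $L_1$ works for all the nearby forcing terms considered below.

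Indeed, the orbits $X^\pm$ in \eqref{eq-outer} collide at $t=0$, so $d\le C(|\Delta\log L|+|\Delta N|)\le CLd$ and $d=0$. The same estimate for tangent vectors shows that $d\Psi\,\xi$ is not odd. If it is even, then $\hat c$ and the mean anomaly at the centre of symmetry are stationary along $\xi$. By Lemma~\ref{lem-av} these two functions of $(\log L,\theta)$ are, up to sign and in $\mathcal C^1$,
$$
\tfrac34L\,e^{i\theta}\wedge\textstyle\int p+O(L^2),\qquad L^{-3}+O(1).
$$
Their differentials are independent where the first one vanishes, so $\xi=0$. Finally, a symmetric solution is radial on $I_0$, and it collides there if its period is shorter than $I_0$.

\smallskip
\emph{Step 3: nondegeneracy.} Let $\mathcal W$ be the finite set of the ends of principal solutions. No other Dirichlet solution has an end in $\mathcal W$. We use small even perturbations which leave $\Psi$ unchanged on $\mathcal W$, so that $\hat a=0$ is preserved.

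We first perturb in $J_1$. By Lemma~\ref{lem-indep} and compactness, there is a finite-dimensional manifold of such perturbations which acts submersively on $d\Psi\,\xi\in T\OO$, for all unit vectors $\xi$ at the non-principal symmetric solutions with $L^+\ge L_1$. The even vectors and the odd vectors over $\Fix R$ form submanifolds of codimension four in $T\OO$, while the unit tangent bundle of $\EE$ has dimension three. Hence almost every small perturbation makes all the symmetric solutions nondegenerate.

The non-symmetric solutions now form a compact set, on which $w^+\ne w^-$. We perturb in $J_2$, applying Lemma~\ref{lem-indep} to $w^+$, $w^-$ and the points of $\mathcal W$. Sard's theorem makes these solutions nondegenerate too.

\smallskip
\emph{Step 4: separation and smoothing.} Decreasing $L_1$, we may assume that no solution has $L^+=L_1$. The set $\mathcal S$ of the solutions not covered by Step~2 is then finite, invariant under reversal and stable under small perturbations. By Lemma~\ref{lem-indep}, perturbations in $J_3$ vary $\Psi$ independently at all the ends $x^+$, $x\in\mathcal S$. Linearizing $\Psi(w^+)=R\Psi(w^-)$ and using nondegeneracy, we see that they produce arbitrary first variations of all these ends and, at the same time, of the orbit in $\Fix R$ followed by $y_2^{00}$ on $I_0$. The number $\hat a_2$ is a function of this last orbit, with nonzero differential by Lemma~\ref{lem-four}.

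Keeping $\hat a=0$, we can therefore arrange two open conditions. First, $\Delta\theta\ne0$ for every solution which is neither principal nor symmetric. Second, if $T_x$ denotes the period of $x^+$, the numbers $1-T_x$ and $1-2T_x$, for $x\in\mathcal S\setminus\{y_0\}$, are all distinct. We then approximate the forcing term in $\mathcal C^\ell$ by a smooth one, changing it only in $1/8<|t|<1/5$, and restore $\hat a=0$ by the same submersion. Finally we rotate the plane, by less than $\rho$, so that $\theta^\pm(y_0)=\pi$. The result is $p_*$.

\smallskip
\emph{Step 5: the marks.} The solutions $y_3^{00}$ and $y_4^{00}$ collide in $I_0$. We classify the other elements of $\mathcal S$ as follows.
\begin{itemize}
\item $y_0$ and $y_1^{00}$ are of type (S2).
\item $y_2^{00}$ is of type (S1), with the collision whose defect is $\hat a_2$.
\item The other symmetric solutions are of type (S1), with the collision at $1-T_x$.
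\item The $y_j^{01}$ are of type (N2), with the collision at $1-T_x$, which is close to $1/2$. Here $\cos\theta^\pm\ne0$ by the choice of $\rho$.
\item The remaining ones have $T_x<3/8$, possibly after reversal. They are of type (N1), with the collisions at $1-T_x$ and $1-2T_x$.
\end{itemize}
The collisions marked in the last three items occur at distinct times $t_j\in(1/5,1)$. Under a perturbation $b$, their defects have the differentials $-\int_{t_j}^1x\wedge b\,dt$. These are independent, because the $t_j$ are distinct, and they vanish for perturbations in $J_3$. By Step~4, the other seven quantities are independent under perturbations in $J_3$. This proves the last assertion.
\end{proof}

\section{Closing the orbits}\label{sec4}

We fix a finite-dimensional space of pulses $b$, supported in $1/8<|t|<1$, on which the quantities of Proposition~\ref{prop-dir} are local coordinates at $b=0$. We always assume $|b|\le1$. The forcing term of Theorem~\ref{teo-main} will be
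\begin{equation}\label{eq-p}
p(t)=\sum_{j\in\mathbb Z}\Big[(p_*+b)(t-2j)+(\eps f)_\lambda(t-1-2j)\Big],
\end{equation}
where $f$ is a real pulse with integral $1$, and $\eps,\lambda$ are new parameters. We choose first $f$, then $\eps$, then $\lambda$, and finally $b$. A $2$-periodic solution for \eqref{eq-p} is the same thing as a solution $x$ for $p_*+b$ and a solution $y$ for $\eps f$ such that
\begin{equation}\label{eq-glue}
x^\pm(1-t)=y_\lambda^\mp(t).
\end{equation}
In particular, $x$ is symmetric if and only if $y$ is.

\subsection{The profile and the smallest ellipses}

Let $r$ be a radial motion of period $T_r$ which collides at $t=0$. If $\phi$ is even and $\phi^{\rm per}$ is its $T_r$-periodization, then
\begin{equation}\label{eq-conv}
(\phi*r)'(\tau)=\int_0^{T_r/2}\dot r(t)\,\big[\phi^{\rm per}(\tau-t)-\phi^{\rm per}(\tau+t)\big]\,dt .
\end{equation}
Suppose that $\phi$ is smooth and that $\phi^{\rm per}$ is nonincreasing on $[0,T_r/2]$. Since $\dot r>0$ on $(0,T_r/2)$, we get
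\begin{equation}\label{eq-sign}
\frac{(\phi*r)'(\tau)}{\sin(2\pi\tau/T_r)}\ge0 .
\end{equation}
If $\phi^{\rm per}$ is not constant, the quotient has a positive lower bound. At $\tau=0$ and $\tau=T_r/2$ this follows by differentiating \eqref{eq-conv}.

Let $f_0$ be the convolution of the even triangle functions with integral $1$ and supports $[-2^{-j},2^{-j}]$, $j\ge1$. It is a nonnegative pulse supported in $[-1,1]$ and nonincreasing on $[0,\infty)$. Every periodization of a triangle function is even and convex on $[0,T_r]$, hence nonincreasing on $[0,T_r/2]$. By the computation in \eqref{eq-conv} this property is preserved under convolution. So it holds for $f_0$ and for its dilations. We put
\begin{equation}\label{eq-f}
f(t)=c_f\sum_{j\ge1}e_jf_0(2^jt),\qquad e_j=2^{-(k_1+\dots+k_j)},
\end{equation}
where $3=k_1\le k_2\le\cdots$ are integers tending to infinity, and $c_f\in[15,16]$ makes $\int f=1$. Then $f$ is smooth, and for $\phi=f$ the quotient in \eqref{eq-sign} has a positive lower bound for every $r$.

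The sequence $k_j$ must grow slowly. Given $k\ge3$, put $\eta=\min(\eta_0,1/(20k))$ and $n=4k+5$. For small $L$, split $f=p_0+p_1$, where $p_1$ contains the terms with $2^{-j}\le L^{3-\eta}$. Let $j_0$ be the first such index. Since $e_{j+1}\le e_j/8$, the assumptions of Lemma~\ref{lem-av} hold with $\bar L=L$, $A=C_1e_{j_0}$, and constants $B,C_1$ which do not depend on the sequence. Choose $\bar L_k\le1/2$ such that, for $L\le\bar L_k$, Lemma~\ref{lem-av} applies to this splitting, \eqref{eq-outer} holds for all the pulses $p_*+b$, and $C_12^k\le L^{-1/20}$. We now fix the sequence so that
$$
2^{1-j}\le\bar L_{k_j}^3\qquad\text{for all large }j.
$$

\begin{lemma}\label{lem-tiny}
There are $L_0,C_0>0$ such that, if $0<\eps\le1$ and $\eps\lambda\ge C_0$, every $2$-periodic solution with $L(y^-)\le L_0$ is symmetric.
\end{lemma}

\begin{proof}
Put $L=L(y^-)$ and $d=d(y^+,y^-)$. Define $j$ by $2^{-j}\le L^3<2^{1-j}$, and use the above splitting with $k=k_j$. Let $W=L^4e_j$. We have $e_j\ge L^{4k}$ and $e_{j_0}/e_j\le(2L^{-\eta})^k$, so
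$$
L^n\le LW,\qquad A\le L^{-1/10}e_j .
$$
Hence $\|\MM\|_{\mathcal C^2}\le WL^{-1/5}$, and the right-hand side of \eqref{eq-av3} is at most $2\eps WL^{2/5}$. By \eqref{eq-outer} and \eqref{eq-glue}, and since $1/\lambda\le\eps$, the ends of $y$ satisfy
\begin{equation}\label{eq-o}
|\Delta\log L|\le C\eps WLd,\quad|\Delta N|\le\frac{CL}{\lambda}(|\Delta S|+Ld),\quad|\hat c^++\hat c^-|\le\frac{CL}{\lambda}.
\end{equation}

Let $X=Ry^-$ and $X'=Ry^+$ be the incoming orbits of $y$ and of its reversal. The increments of $N$ and of $\log L$ under $\Phi_{\eps f}$ take opposite values at $X$ and $X'$. Subtracting \eqref{eq-av2} at these two points, with $K=\eps$, we get $\eps L|\Delta\hat c|\le C(|\Delta N|+\eps L^2d)$. If $\eps\lambda$ is large, this and \eqref{eq-o} give
$$
|\Delta S|\le CLd,\qquad|\hat c^\pm|\le CL .
$$
The second component of \eqref{eq-av2} gives $|\im N|\le C(L+1/(\eps\lambda))$, so $|\cos\theta|\ge1/2$. Consequently the phases $\varphi,\varphi'$ of $X,X'$ satisfy $d\le C|\varphi-\varphi'|$, where the distance is taken on the circle. By \eqref{eq-av1}, $\varphi+\varphi'=O(L^{3/4})$ modulo $2\pi$.

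On the radial orbits with the given $L$ we have $\MM=-\cos\theta\;m(\varphi)$, where $m(\varphi)=L^2(p_1*r)'(L^3\varphi)$. We apply \eqref{eq-sign} to all the terms of $p_1$. For the term of index $j$ we use the positive lower bound, which is uniform after scaling because $1\le2^jL^3<2$. This gives
$$
m(\varphi)/\sin\varphi\ge W/C .
$$
It follows that $|m(\varphi)-m(\varphi')|\ge W|\varphi-\varphi'|/C$. Indeed, if $|\sin\varphi|\ge\sqrt L$, the two values have opposite signs. Otherwise both phases lie within $C\sqrt L$ of the same multiple of $\pi$, and there $|m'|\ge W/C$ because $|m''|\le CWL^{-1/5}$.

Finally we subtract \eqref{eq-av3} at $X$ and $X'$. In the difference $\MM(X)-\MM(X')$, equating the coordinates other than the phase and then setting $\hat c=0$ costs at most $C\|\MM\|_{\mathcal C^2}Ld$. Hence
$$
2|\Delta\log L|\ge\eps W\big(1/C-CL^{2/5}\big)\,d .
$$
For small $L$ this is compatible with \eqref{eq-o} only if $d=0$.
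\end{proof}

\subsection{The passage through the pulse}

We now fix $\eps$ according to the following lemma. In it, a parabolic solution is one with $h^\pm=0$, and it is called nondegenerate if $(h^\pm,\theta^\pm)$ are local coordinates near it.

\begin{lemma}\label{lem-pulse}
For small $\eps>0$, the solutions $y$ for the pulse $\eps f$ have these properties.
\begin{itemize}
\item[(i)] If the ends are elliptic, $L^-\ge L_0$ and $|\Delta\log L|+|\Delta N|+|\hat c^++\hat c^-|\le\eps^2$, then
$$
\eps^2d(y^+,y^-)\le|\Delta\log L|+|\Delta N|.
$$
\item[(ii)] For each $\theta$ there are exactly two parabolic solutions with $\theta^\pm=\theta$. They are nondegenerate and symmetric. One has $y(0)=0$ and is said to be of the \emph{first kind}; the other has $\dot y(0)=0$ and is of the \emph{second kind}. For each pair of directions occurring in type {\rm(N1)}, in either order, there are also exactly two parabolic solutions, both nondegenerate.
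\item[(iii)] The solution of the second kind with $\theta=\pi$ has a collision, whose defect has nonzero derivative with respect to $\theta$. If $\cos\theta\ne0$, the differential of the defect at the solution of the first kind, along parabolic solutions, is a nonzero multiple of $d\Delta\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eps\to0$ along a sequence of solutions which satisfy the assumptions of (i), or are parabolic with $\Delta\theta=0$. Let $D$ be the limit of $(\Delta h,\Delta N)$, divided by $\eps$ in Case A and by $\kappa_\nu$ in Case B. Then $D$ vanishes at the limit solution; in Case B we use that $L$ is still bounded below after rescaling. We claim that the limit is symmetric and that $dD$ is injective on odd vectors there. In Case B this follows from \eqref{eq-kick}. In Case A we write $\langle\phi\rangle=\int f\phi\,dt$ and distinguish two possibilities.

Suppose that the limit is parabolic. The integrals \eqref{eq-first} are the scalar products of $e^{-i\theta}$ with two vectors. By the Cauchy--Schwarz inequality, their determinant satisfies
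$$
\Big\langle\frac sr\Big\rangle\Big(\langle s\rangle-c^2\Big\langle\frac sr\Big\rangle\Big)+c^2\Big\langle\frac1r\Big\rangle\Big(1+\Big\langle\frac{s^2}r\Big\rangle\Big)\ \ge\ \Big\langle\frac sr\Big\rangle\langle s\rangle+c^2\Big\langle\frac1r\Big\rangle .
$$
Since $f$ is even and nonincreasing on $[0,\infty)$, both $\langle s/r\rangle$ and $\langle s\rangle$ have the sign of $-\tau$. So $D=0$ forces $c=\tau=0$. There the forms \eqref{eq-lin} have determinant
$$
-3G''(0)\cos^2\theta-\langle1/\varrho\rangle^2\sin^2\theta<0,\qquad G=f*\varrho .
$$

Suppose that the limit is elliptic. Then also $c^++c^-=o(\eps)$. For a real forcing term, \eqref{eq-var} gives
$$
c\,\im\dot N-\dot c\,\im N=\Big(c^2+\frac{(\im x)^2}{|x|}\Big)p .
$$
Integrating along the limit orbit with $p=f$, we see that it is radial and lies on the real axis. On such orbits the first component of $D$ is $\pm(f*r)'(\tau)$. By \eqref{eq-sign}, it vanishes only at symmetric orbits, and these zeros are simple. The component $\im\Delta N$ vanishes for all $\tau$. By the same identity, applied to orbits with $\im N=0$, its derivative in $c$ is at least $1$. The claim is proved.

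Lemma~\ref{lem-sym} now bounds the distance between $y$ and its reversal, in a chart around the limit, by $C(|\Delta\log L|+|\Delta N|)/\eps$. The same bound holds for $d(y^+,y^-)$. This is clear if the limit ends are elliptic. If they are parabolic, it follows because $u$ has the coordinates $(\theta,c/L,\tau/L^3)$, with $c,\tau$ bounded and $L\to\infty$. So (i) cannot fail along a sequence $\eps\to0$.

For parabolic solutions with $\theta^\pm=\theta$, the possible limits are $e^{i\theta}\varrho$ and \eqref{eq-brake}. Near the first one, $(h^+,\theta^+,\Delta h/\eps,\Delta\theta/\eps)$ converges to a system of coordinates. Near the second one, so does $(h^\pm,\theta^\pm)$. Hence each limit gives exactly one solution, which is symmetric by uniqueness. For a fixed pair $\theta^+\ne\theta^-$ only Case B with $\kappa>0$ can occur, and it gives two solutions. This proves (ii).

The solution of the second kind with $\theta=\pi$ is real, again by uniqueness. By \eqref{eq-brake} it moves towards the origin after the pulse, and the defect of its collision converges after scaling to $4\sin\theta$ in $\mathcal C^1$. For the first kind, the defect vanishes when $\Delta\theta=0$ and converges to $c$ in $\mathcal C^1$. Since $\mu_1\cos\theta=G''(0)\cos^2\theta$, the last assertion follows from \eqref{eq-twist}.
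\end{proof}

\subsection{Extreme energies and conclusion}

\begin{lemma}\label{lem-extreme}
There is $H>0$ such that, for all large $\lambda$ and all $|b|\le1$, every $2$-periodic solution with $|h(x^+)|\ge H$ has a collision.
\end{lemma}

\begin{proof}
Suppose first that the energy is very negative, so that $L=L(x^+)$ is small. If $L(y^-)\le L_0$, the solution is symmetric by Lemma~\ref{lem-tiny}. Otherwise \eqref{eq-outer} allows us to apply Lemma~\ref{lem-pulse}(i), and gives $\eps^2d\le CLd$. So again $d=0$. The solution is then radial on $I_0$, with a short period, and it collides there.

Now consider periodic solutions along a sequence with $\lambda\to\infty$ and $w=\sqrt{2h(0)}\to\infty$. By \eqref{eq-energy}, applied on both scales, the displacement during the pulse $(\eps f)_\lambda$ is $o(w)$, and $\sqrt{2h}=w+O(1)$ between two such pulses. There the acceleration is bounded outside the unit disc. Hence periodicity forces the solution to enter this disc. By \eqref{eq-virial} it does so during a single time interval, of length $O(1/w)$. So, along a subsequence, $x/w$ converges on $[-1,1]$ to a path of unit speed formed by two segments which meet at the origin. By periodicity this path is $|t|e$ for some unit vector $e$.

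On $I_0$ the solution is a hyperbola, whose asymptotic directions are $\theta\mp\beta$, with $\beta=\arctan(c\sqrt{2h})$. We have just shown that $\beta\to0$ and $\tau\to0$. Use $(\theta,\beta,\sqrt{2h}/w,\tau)$ as coordinates for the nearby solutions of \eqref{eq-main}. By the explicit form of hyperbolic motion, $x/w$ and $\dot x/w$ converge at the endpoints of $I_0$ to their values on the asymptotes, in $\mathcal C^1$ with respect to these coordinates. On the rest of $[-1,1]$ the attraction is $O(w^{-2})$, and the forcing contributes a bounded displacement which does not depend on the solution. Thus, in $\mathcal C^1$,
$$
\frac{x(1)-x(-1)}{w}=\frac{\sqrt{2h}}{w}\,e^{i\theta}\Big[(1-\tau)e^{-i\beta}-(1+\tau)e^{i\beta}\Big]+o(1).
$$
The left-hand side changes sign under the reversal $(\beta,\tau)\mapsto(-\beta,-\tau)$, and the differential of the bracket at $\beta=\tau=0$ is $-2(d\tau+i\,d\beta)$. By Lemma~\ref{lem-sym}, the periodic solutions have $\beta=\tau=0$ from some index on. They collide at $t=0$.
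\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-main}]
Increasing $H$, we may assume that no Dirichlet solution for $p_*$ has $|h^+|=H$, and that the exceptional ones have $|h^+|<H$. By a \emph{limit pair} we mean a Dirichlet solution $x$ for $p_*+b$ with $|h^+|\le H$, together with a parabolic solution $y$ for $\eps f$ such that $\theta(y^\mp)=\theta(x^\pm)$. By Proposition~\ref{prop-dir} and Lemma~\ref{lem-pulse}(ii), for $b=0$ there are finitely many limit pairs, two for each $x$, and they are nondegenerate. By compactness, for $b$ in a small closed ball $\mathcal B$ the limit pairs are exactly their continuations.

In terms of the elements of $X^\pm(t)=x^\pm(1-t)$, condition \eqref{eq-glue} reads
\begin{gather*}
c(X^\pm)=\lambda^{-1}c(y^\mp),\qquad\tau(X^\pm)=\lambda^{-3}\tau(y^\mp),\\
h(y^\mp)=\lambda^{-2}h(X^\pm),\qquad\theta(y^\mp)=\theta(X^\pm).
\end{gather*}
By \eqref{eq-energy} and Lemma~\ref{lem-compact}, the periodic solutions $(x,y)$ with $|h(x^+)|\le H$ stay in a compact set as $\lambda\to\infty$. The displayed system converges in $\mathcal C^1$ to the one which defines limit pairs. Hence, for large $\lambda$, each limit pair continues to a unique periodic solution, which is continuous in $b\in\mathcal B$ and converges uniformly to that pair. There are no other periodic solutions with $|h(x^+)|\le H$. By uniqueness, symmetric pairs continue to symmetric solutions. In view of Lemma~\ref{lem-extreme}, it remains to make these finitely many solutions collide, and it suffices to consider them up to reversal.

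If $x$ is symmetric and collides in $I_0$, both continuations are radial on $I_0$ and collide there. If $x$ is symmetric and $y$ is of the first kind, the continuation has $y(0)=0$, so it collides at $t=1$. To each of the other pairs we assign one collision which is present for $b=0$:
\begin{itemize}
\item for type (S1) and $y$ of the second kind, the marked collision of $x$;
\item for type (S2) and $y$ of the second kind, the collision of $y$ given by Lemma~\ref{lem-pulse}(iii);
\item for type (N1), one of the two marked collisions to each of the two pairs;
\item for type (N2), the marked collision of $x$ if $y$ is of the second kind, and the collision of $y$ at $t=0$ if it is of the first kind.
\end{itemize}
The defects of these collisions along the limit pairs define a smooth map of $b$, with as many components as $b$, which vanishes at $b=0$. By Lemma~\ref{lem-pulse}(iii), the differentials of its components are nonzero multiples of those of the quantities in Proposition~\ref{prop-dir}. So it is a local diffeomorphism, and it has degree $\pm1$ on $\mathcal B$ if the ball is small.

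The defects along the periodic solutions, measured on $x$ or on $y$ according to the assignment, are continuous in $b$ and converge uniformly to this map as $\lambda\to\infty$. For large $\lambda$ they therefore have a common zero $b\in\mathcal B$. With this choice, every generalized $2$-periodic solution for the smooth even function \eqref{eq-p} has a collision.
\end{proof}

\end{document}
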